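\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\OM}{\mathcal{O}(M)}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cl}{c\`adl\`ag\ }
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Eq}{\mathcal{E}}

\title{Horizontal lifts of $\Delta$-semimartingales by It\^o equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Okazaki's correspondence between Euclidean semimartingales, horizontal $\Delta$-semimartingales on the orthonormal frame bundle, and $\Delta$-semimartingales on a complete Riemannian manifold that jump along geodesics. The horizontal lift is the solution of one It\^o equation, driven by the It\^o integrals of the coordinate differentials of an embedding. This driver records which geodesic each jump follows, so non-minimal geodesics need no separate treatment. The correspondence for small jumps described by a connection rule follows from the same lemmas.
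\end{abstract}

\section{Introduction and main theorems}

A continuous semimartingale on a Riemannian manifold has a horizontal lift to the orthonormal frame bundle and an anti-development in Euclidean space; see \cite[Section 2.3]{Hsu}. Pontier and Estrade \cite{PE} extended this to processes whose jumps are spanned by unique minimal geodesics. Okazaki \cite{Ok} allowed arbitrary geodesics, using the $\Delta$-semimartingales of Picard \cite{Pic} and the stochastic differential equations of Cohen \cite{Co}. Mijatovi\'c and Mramor \cite{MM} proved a closely related theorem for manifolds with a connection, in the language of Marcus equations and jump data. Other kinds of transport along discontinuous processes have recently been studied in \cite{Mi,Ok26}. Our purpose is to give a simpler proof of the two main theorems of \cite{Ok}.

All processes are adapted to a filtration satisfying the usual hypotheses, initial values are $\mathcal F_0$-measurable, and repeated indices are summed. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d$, with Levi-Civita connection $\nabla$ and orthonormal frame bundle $\pi\colon\OM\to M$. We write $\theta$ for the connection form, $\s$ for the solder form, and $L_1,\dots,L_d$ for the canonical horizontal vector fields. The bundle carries the metric
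\[
\tilde g=\sum_\alpha\theta^\alpha\otimes\theta^\alpha+\sum_k\s^k\otimes\s^k
\]
and its Levi-Civita connection $\tilde\nabla$. The symbol $\exp$ denotes the Riemannian exponential map of $M$ or $\OM$, and $\Exp_u(A)$ is the image of $u$ under the time-one flow of a vector field $A$. If $(\ep_k)$ is the standard basis of $\R^d$ and $u\in\OM$, then $(u\ep^k)$ denotes the coframe dual to $(u\ep_k)$.

A $\Delta$-semimartingale $(\Delta X,X)$ is a semimartingale $X$ together with tangent vectors $\Delta X_s$ at $X_{s-}$ that describe its jumps. The definition, and the It\^o and Stratonovich integrals along such a pair, are recalled in Section~\ref{prelim}. We call the pair \emph{geodesic} if
\[
X_s=\exp_{X_{s-}}\Delta X_s\qquad\text{for all }s>0 .
\]

\begin{dfn}
A $\Delta$-semimartingale $(\Delta U,U)$ on $\OM$ is \emph{horizontal} if $\int\theta\circ dU=0$. Its \emph{anti-development} is then $\int\s\circ dU$. It is a \emph{horizontal lift} of $(\Delta X,X)$ if in addition $\pi U=X$ and $\pi_*\Delta U=\Delta X$.
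\end{dfn}

\begin{dfn}
Let $W$ be a semimartingale in $\R^d$ with $W_0=0$. A \emph{development} of $W$ is a semimartingale $U$ on $\OM$ which, up to its explosion time, solves the Marcus equation
\begin{equation}\label{marcus}
\begin{split}
f(U_t)-f(U_0)={}&\int_0^tL_kf(U)\circ dW^k\\
&+\sum_{0<s\le t}\bigl\{f\bigl(\Exp_{U_{s-}}(\Delta W^k_sL_k)\bigr)-f(U_{s-})-L_kf(U_{s-})\Delta W_s^k\bigr\}
\end{split}
\end{equation}
for all $f\in C^\infty(\OM)$. Here $\int H\circ dW^k=\int H_-\,dW^k+\frac12[H,W^k]^c$. We equip $U$ with the vectors $\Delta U=\Delta W^kL_k(U_-)$.
\end{dfn}

\begin{thm}[{\cite[Theorem 1.3]{Ok}}]\label{main}
\leavevmode
\begin{itemize}
\item[(1)] If $U$ is a non-exploding development of $W$, then $(\Delta U,U)$ is a geodesic $\Delta$-semimartingale and
\[
\int\theta\circ dU=\int\theta(U_-)\,dU=0,\qquad \int\s\circ dU=\int\s(U_-)\,dU=W .
\]
\item[(2)] A horizontal geodesic $\Delta$-semimartingale $(\Delta U,U)$ is the unique development, starting at $U_0$, of its anti-development.
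\item[(3)] For such a pair, $(\pi_*\Delta U,\pi U)$ is a geodesic $\Delta$-semimartingale on $M$.
\item[(4)] Let $(\Delta X,X)$ be a geodesic $\Delta$-semimartingale on $M$, and let $u_0$ be an $\mathcal F_0$-measurable orthonormal frame at $X_0$. There is exactly one geodesic horizontal lift $(\Delta U,U)$ with $U_0=u_0$. Its anti-development is given by $W^k=\int U_-\ep^k\,dX$.
\end{itemize}
\end{thm}

That $(\Delta X,X)$ is geodesic in (4) is a standing assumption for this theorem in \cite{Ok}. By (3), it is necessary.

The second theorem concerns jumps described by a connection rule. Let $B_r$ be the open ball of radius $r$ about the origin of a Euclidean space.

\begin{thm}[{\cite[Theorem 1.4]{Ok}}]\label{main2}
Let $M$ be compact, and let $\gamma\in C^\infty(M\times M;TM)$ be a connection rule inducing $\nabla$. There are $\delta_0,\delta>0$ and $h\in C^\infty(\OM\times B_\delta;B_{\delta_0})$ with the following properties. If $h$ is extended by zero to $\OM\times\R^d$, then
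\[
\varphi(z,u,w)=\Exp_u\bigl(h^k(u,w-z)L_k\bigr)
\]
is a constraint coefficient, and:
\begin{itemize}
\item[(1)] Let $Z$ be a semimartingale in $\R^d$ with $|\Delta Z_t|<\delta$ for all $t$, and let $U$ solve
\begin{equation}\label{modified}
\overset{\triangle}{d}U=\varphi(U,\overset{\triangle}{d}Z).
\end{equation}
Then for every \cl covector process $\phi$ above $X=\pi U$,
\begin{equation}\label{intconn}
\int\phi_-\,\gamma dX=\int\la\phi_-,U_-\ep_k\ra\,dZ^k .
\end{equation}
\item[(2)] Let $X$ be a semimartingale on $M$ with $\operatorname{dist}(X_{t-},X_t)<\delta_0$ and $|\gamma(X_{t-},X_t)|<\delta$ for all $t$, and let $U_0$ be an orthonormal frame at $X_0$. There is a semimartingale $Z$ in $\R^d$ such that the solution $U$ of \eqref{modified} starting at $U_0$, equipped with $\Delta U=h^k(U_-,\Delta Z)L_k(U_-)$, is a horizontal lift of $(\exp_{X_-}^{-1}X,X)$, and \eqref{intconn} holds.
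\end{itemize}
\end{thm}

Most of the proof of Theorem~\ref{main} in \cite{Ok} concerns (4). It selects minimal geodesics measurably, constructs a connection rule on $\OM$, and lifts $X$ as though every jump were minimal. It then corrects the lift by a holonomy at each exceptional jump. Uniqueness requires a further computation in local coordinates, and the formula for $W$ is checked between consecutive exceptional jumps.

We avoid all of these steps. For an embedding $\iota\colon M\to\R^n$, put
\[
Y=\int d\iota(X_-)\,dX .
\]
The jump of $\iota(X)$ is a chord, which does not determine the geodesic followed. The jump of $Y$ is $\iota_*\Delta X$, which does. With $e_a$ the projections of the coordinate vectors onto $TM$, the identity $dX=e_a(X_-)\,dY^a$ holds by construction. We obtain the horizontal lift by replacing each $e_a$ in this equation with its horizontal lift. We also need no formula for the coefficients of $\tilde\nabla$.

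Lifting an equation satisfied by $X$ is the method used for continuous processes, in Stratonovich form, in \cite[Section 2.3]{Hsu}. The description of It\^o equations through the exponential map is also classical \cite{BD,Em}, and the equations with jumps are those of \cite{Co}. Our contribution is the observation that, with the driver $Y$, this method proves the whole of Theorem~\ref{main} directly. The comparison above is with \cite{Ok}; we have not made a step-by-step comparison with the proof in \cite{MM}.

Section~\ref{prelim} recalls the definitions and rewrites It\^o equations in terms of test functions. Section~\ref{proofs} proves both theorems. The appendix, Section~\ref{app}, contains the one geometric lemma we need. It also proves the case of Cohen's existence and uniqueness theorem that we use, a result which \cite{Ok} quotes.

\section{Preliminaries on stochastic integrals and It\^o equations}\label{prelim}

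Let $N$ be a Riemannian manifold with Levi-Civita connection $\nabla$. Later $N$ will be $M$ or $\OM$. Fix a closed embedding $\iota=(\iota^a)\colon N\to\R^n$, not necessarily isometric, and let $e_a(x)$ be the Euclidean projection of the $a$-th coordinate vector onto $T_xN$. Every covector $\phi$ and bilinear form $b$ can be written as
\begin{equation}\label{span}
\phi=\la\phi,e_a\ra\,d\iota^a,\qquad b=b(e_a,e_c)\,d\iota^a\otimes d\iota^c .
\end{equation}
A \cl process $X$ in $N$ is a semimartingale if $f(X)$ is one for every $f\in C^\infty(N)$.

\begin{dfn}[\cite{Pic}]
A \emph{connection rule} is a measurable map $\gamma\colon N\times N\to TN$, of class $C^2$ near the diagonal, such that $\gamma(x,y)\in T_xN$, $\gamma(x,x)=0$ and $d\gamma(x,\cdot)_x=\mathrm{id}$. It \emph{induces} $\nabla$ if, for all $f\in C^\infty(N)$ and as $y\to x$,
\begin{equation}\label{induce}
f(y)-f(x)=\la df,\gamma(x,y)\ra+\tfrac12\nabla df\bigl(\gamma(x,y),\gamma(x,y)\bigr)+o\bigl(\operatorname{dist}(x,y)^2\bigr).
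\end{equation}
A \emph{$\Delta$-semimartingale} is a pair $(\Delta X,X)$, where $X$ is a semimartingale, $\Delta X_0=0$, $\Delta X_s\in T_{X_{s-}}N$, and
\[
\sum_{0<s\le t}\bigl|\la\phi_{s-},\Delta X_s-\gamma(X_{s-},X_s)\ra\bigr|<\infty
\]
for all $t$, all connection rules $\gamma$ and all \cl covector processes $\phi$ above $X$.
\end{dfn}

Near the diagonal, $f(y)-f(x)-\la df,\gamma(x,y)\ra=O(|\iota(y)-\iota(x)|^2)$ locally uniformly, and the jumps of $\iota(X)$ are square summable on bounded intervals. By \eqref{span}, the last condition therefore says exactly that
\[
J^f_t:=\sum_{0<s\le t}\bigl\{f(X_s)-f(X_{s-})-\la df,\Delta X_s\ra\bigr\}
\]
converges absolutely for all $t$ and all $f\in C^\infty(N)$.

Picard's It\^o integral $\int\phi_-\,dX$ and the continuous quadratic variation $\int b_-\,d[X,X]^c$ are defined for \cl processes $\phi$ and $b$ above $X$ \cite{Pic}. We use only the following properties, which determine them by \eqref{span}.
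\begin{itemize}
\item[(I1)] Both are additive, and for every real \cl process $K$,
\[
\int(K\phi)_-\,dX=\int K_-\,d\Bigl(\int\phi_-\,dX\Bigr),\qquad
\int(Kb)_-\,d[X,X]^c=\int K_-\,d\Bigl(\int b_-\,d[X,X]^c\Bigr).
\]
\item[(I2)] $\displaystyle\int(df_1\otimes df_2)(X_-)\,d[X,X]^c=[f_1(X),f_2(X)]^c$.
\item[(I3)] $\displaystyle f(X)-f(X_0)=\int df(X_-)\,dX+\frac12\int\nabla df(X_-)\,d[X,X]^c+J^f$.
\end{itemize}
In particular, the jump of $\int\phi_-\,dX$ is $\la\phi_-,\Delta X\ra$, and $\int b_-\,d[X,X]^c=0$ when $b$ is skew-symmetric. If $\gamma$ induces $\nabla$, the It\^o integral along $(\gamma(X_-,X),X)$ is written $\int\phi_-\,\gamma dX$. It satisfies
\begin{equation}\label{change}
\int\phi_-\,\gamma dX=\int\phi_-\,dX+\sum_{0<s\le\cdot}\la\phi_{s-},\gamma(X_{s-},X_s)-\Delta X_s\ra .
\end{equation}
The Stratonovich integral of a 1-form $\alpha$ is
\[
\int\alpha\circ dX=\int\alpha(X_-)\,dX+\frac12\int\nabla\alpha(X_-)\,d[X,X]^c .
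\]

Let $Y$ be a semimartingale in $\R^m$, and let $E_1,\dots,E_m$ be \cl tangent vector processes above $X$. We write
\begin{equation}\label{ito}
dX=E_{i-}\,dY^i
\end{equation}
if $\int\phi_-\,dX=\int\la\phi,E_i\ra_-\,dY^i$ for every $\phi$. Comparing jumps shows that this forces $\Delta X=E_{i-}\Delta Y^i$.

\begin{lem}\label{test}
Let $X$ be a semimartingale, let $E_i$ and $Y$ be as above, and put $\Delta X=E_{i-}\Delta Y^i$. The following are equivalent.
\begin{itemize}
\item[(a)] The pair $(\Delta X,X)$ is a $\Delta$-semimartingale satisfying \eqref{ito}.
\item[(b)] For every $f\in C^\infty(N)$, the sum $J^f$ converges absolutely and
\[
f(X)-f(X_0)=\int\la df,E_i\ra_-\,dY^i+\frac12\int\nabla df(E_i,E_j)_-\,d[Y^i,Y^j]^c+J^f .
\]
\end{itemize}
When they hold, every $b$ satisfies
\begin{equation}\label{bracket}
\int b_-\,d[X,X]^c=\int b(E_i,E_j)_-\,d[Y^i,Y^j]^c .
\end{equation}
\end{lem}

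\begin{proof}
Under either condition, $(\Delta X,X)$ is a $\Delta$-semimartingale and $f(X)-\int\la df,E_i\ra_-\,dY^i$ has finite variation for every $f$. Hence (I2) gives \eqref{bracket} for $b=df_1\otimes df_2$, and (I1) and \eqref{span} give it for all $b$. By \eqref{bracket} and (I3), the identity in (b) is equivalent to
\[
\int df(X_-)\,dX=\int\la df,E_i\ra_-\,dY^i .
\]
By (I1) and \eqref{span}, this holds for all $f$ if and only if \eqref{ito} holds.
\end{proof}

\begin{dfn}
A \emph{coefficient} is a Borel map $\Phi\colon N\times\R^m\to N$ such that $\Phi(x,0)=x$, each $\Phi(\cdot,y)$ is smooth, and $\Phi$ is smooth on $N\times B_\rho$ for some $\rho>0$. A semimartingale $X$ \emph{solves $\Eq(\Phi,Y)$} if, for every $f\in C^\infty(N)$, the functions $F_s=f(\Phi(X_{s-},\cdot))$ satisfy $f(X)-f(X_0)=I^Y(F)$, where
\begin{equation}\label{I}
\begin{split}
I^Y_t(F):={}&\int_0^t\partial_iF_s(0)\,dY^i_s+\frac12\int_0^t\partial_i\partial_jF_s(0)\,d[Y^i,Y^j]^c_s\\
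&+\sum_{0<s\le t}\bigl\{F_s(\Delta Y_s)-F_s(0)-\partial_iF_s(0)\Delta Y^i_s\bigr\}.
\end{split}
\end{equation}
\end{dfn}

Comparing jumps shows that a solution satisfies $X_s=\Phi(X_{s-},\Delta Y_s)$.

The map $\varphi(y,x,y')=\Phi(x,y'-y)$ is measurable, is smooth near $\{y'=y\}$, and equals $x$ on that set. It is thus a \emph{constraint coefficient} in Cohen's sense, with constraint set the whole of $\R^m\times N$. The equation $\Eq(\Phi,Y)$ is the test-function form of his equation $\overset{\triangle}{d}X=\varphi(X,\overset{\triangle}{d}Y)$ \cite[Remark 7 and Proposition 4]{Co}, and we read \eqref{modified} in this form.

The next statement is a case of \cite[Theorem 2]{Co}. A proof is included in Section~\ref{appsde}.

\begin{prop}\label{sde}
Two solutions of $\Eq(\Phi,Y)$ with the same initial value coincide. If $\Phi(x,\cdot)\equiv x$ for all $x$ outside a compact set, then for every initial value there is a solution on $[0,\infty)$.
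\end{prop}

If $X$ solves $\Eq(\Phi,Y)$ and $T$ is a stopping time, then $X^T$ solves $\Eq(\Phi,Y^T)$. So uniqueness also applies to solutions defined up to an explosion time.

\begin{lem}\label{geod}
Let $A_1,\dots,A_m$ be vector fields on $N$ such that $\Phi_A(x,y)=\exp_x(y^iA_i(x))$ is defined for all $(x,y)$. Then $X$ solves $\Eq(\Phi_A,Y)$ if and only if $(A_i(X_-)\Delta Y^i,X)$ is a geodesic $\Delta$-semimartingale with
\[
dX=A_i(X_-)\,dY^i .
\]
Consequently, for each initial value this It\^o equation has at most one geodesic solution, and it has one if the $A_i$ have compact support.
\end{lem}

\begin{proof}
Both conditions imply $X_s=\Phi_A(X_{s-},\Delta Y_s)$. The first and second derivatives of $f(\Phi_A(x,\cdot))$ at $0$ are $\la df,A_i\ra(x)$ and $\nabla df(A_i,A_j)(x)$. Given the relation between the jumps, $\Eq(\Phi_A,Y)$ is therefore condition (b) of Lemma~\ref{test}, term by term. The last assertion follows from Proposition~\ref{sde}.
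\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{main2}}\label{proofs}

We use three facts about $\OM$, proved in Lemma~\ref{geometry}.
\begin{itemize}
\item[(G1)] For $w\in\R^d$, we have $\exp_u(w^kL_k(u))=\Exp_u(w^kL_k)$, and this frame lies over $\exp_{\pi u}(uw)$. In particular, for horizontal $A$, the point $\exp A$ is defined and $\pi\exp A=\exp\pi_*A$.
\item[(G2)] The tensor $\tilde\nabla\s$ is skew-symmetric on horizontal vectors.
\item[(G3)] The tensor $\tilde\nabla\theta$ is skew-symmetric.
\end{itemize}

\subsection{Proofs of Theorem \ref{main} (1)--(3)}

\begin{lem}\label{hor}
Let $(\Delta U,U)$ be a geodesic $\Delta$-semimartingale on $\OM$ with $dU=E_{i-}\,dY^i$, where the $E_i$ are horizontal. Then
\begin{equation}\label{forms}
\int\theta\circ dU=\int\theta(U_-)\,dU=0,\qquad
\int\s\circ dU=\int\s(U_-)\,dU=\int\la\s,E_i\ra_-\,dY^i .
\end{equation}
Moreover, $(\Delta X,X)=(\pi_*\Delta U,\pi U)$ is a geodesic $\Delta$-semimartingale with $dX=\pi_*E_{i-}\,dY^i$.
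\end{lem}

\begin{proof}
The values of the It\^o integrals follow from the definition of $dU=E_{i-}\,dY^i$. The Stratonovich corrections vanish by \eqref{bracket}, (G2) and (G3).

By (G1), $X_s=\exp\Delta X_s$. For horizontal $A$ and $f\in C^\infty(M)$, differentiating the identity $f(\pi\exp tA)=f(\exp t\pi_*A)$ twice at $t=0$ gives
\[
\tilde\nabla d(f\circ\pi)(A,A)=\nabla df(\pi_*A,\pi_*A).
\]
By polarization, condition (b) of Lemma~\ref{test} for $U$, $E_i$ and $f\circ\pi$ is condition (b) for $X$, $\pi_*E_i$ and $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
By (G1), $\Phi_L(u,w)=\Exp_u(w^kL_k)$. The first and second derivatives of $f(\Phi_L(u,\cdot))$ at $0$ are thus $L_kf(u)$ and $\frac12(L_kL_l+L_lL_k)f(u)$. Either of the equations \eqref{marcus} and $\Eq(\Phi_L,W)$, applied to $L_kf$, gives
\[
[L_kf(U),W^k]^c=\int L_lL_kf(U_-)\,d[W^l,W^k]^c ,
\]
so the two equations are the same. By Lemma~\ref{geod}, the non-exploding developments of $W$ are exactly the geodesic $\Delta$-semimartingales satisfying
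\begin{equation}\label{dev}
dU=L_k(U_-)\,dW^k .
\end{equation}
Now (1) is \eqref{forms}, because $\la\s,L_k\ra=\ep_k$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{main} (2) and (3)]
Let $(\Delta U,U)$ be horizontal and geodesic, and put $W=\int\s(U_-)\,dU$. By (G3), $\int\theta(U_-)\,dU=\int\theta\circ dU=0$. Every covector $\phi$ on $\OM$ is the sum of $\la\phi,L_k\ra\s^k$ and a linear combination of the $\theta^\alpha$. Hence (I1) gives \eqref{dev}.

So $U$ is a development of $W$, and by \eqref{forms}, $W$ is the anti-development of $U$. Uniqueness follows from Proposition~\ref{sde}. This proves (2).

Lemma~\ref{hor}, applied to \eqref{dev}, proves (3). It also shows that $X=\pi U$ satisfies $dX=U_-\ep_k\,dW^k$. Taking $\phi=U\ep^k$ in this equation, we get
\begin{equation}\label{anti}
W^k=\int U_-\ep^k\,dX .\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{main} (4)}

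The formula for the anti-development is \eqref{anti}. It remains to prove that the lift exists and is unique.

\begin{lem}\label{lift}
Let $(\Delta X,X)$ be a geodesic $\Delta$-semimartingale on $M$ such that
\begin{equation}\label{down}
dX=A_i(X_-)\,dY^i
\end{equation}
for some vector fields $A_i$, and let $\tilde A_i$ be their horizontal lifts. A geodesic $\Delta$-semimartingale $(\Delta U,U)$ with $\pi U_0=X_0$ is a horizontal lift of $(\Delta X,X)$ if and only if
\begin{equation}\label{up}
dU=\tilde A_i(U_-)\,dY^i .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $(\Delta U,U)$ is a horizontal lift. By \eqref{anti} and \eqref{down}, its anti-development satisfies $dW^k=\la U\ep^k,A_i(X)\ra_-\,dY^i$. Substituting this into \eqref{dev} gives \eqref{up}, since
\[
\tilde A_i(u)=\la u\ep^k,A_i(\pi u)\ra L_k(u).
\]

Conversely, suppose \eqref{up} holds. By Lemma~\ref{hor}, $(\Delta U,U)$ is horizontal, and $(\pi_*\Delta U,\pi U)$ is a geodesic solution of \eqref{down} starting at $X_0$. By Lemma~\ref{geod}, it equals $(\Delta X,X)$.
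\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (4)]
Take $\iota$ and $e_a$ as in \eqref{span} for $N=M$, and put $Y^a=\int d\iota^a(X_-)\,dX$. By \eqref{span} and (I1),
\[
dX=e_a(X_-)\,dY^a .
\]
By Lemma~\ref{lift}, the required lifts are the geodesic solutions of $dU=\tilde e_a(U_-)\,dY^a$ with $U_0=u_0$. Lemma~\ref{geod} applies to this equation by (G1). It gives uniqueness, and it gives existence when $M$ is compact.

In general, take relatively compact open sets $O_j\uparrow M$ and functions $\chi_j\in C_c^\infty(M)$ equal to $1$ on $\overline{O_j}$. Put $T_j=\inf\{t\ge0:X_t\notin O_j\}$. Since $X_{s-}\in\overline{O_j}$ for $0<s\le T_j$, the pair $(\Delta X,X)$ stopped at $T_j$ satisfies \eqref{down} with the fields $\chi_je_a$ and the driver $Y^{T_j}$. The horizontal lifts of these fields have compact support, because the fibres of $\OM$ are compact. By Lemmas~\ref{geod} and \ref{lift}, the stopped pair has a geodesic horizontal lift $U^j$ starting at $u_0$.

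By uniqueness, $U^{j+1}=U^j$ on $[0,T_j]$. A \cl path has relatively compact range on bounded intervals, so $T_j\uparrow\infty$. The $U^j$ therefore define a lift on $[0,\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

As in \cite{Ok}, we obtain $h$ by inverting the smooth map
\[
\kappa(u,w)=u^{-1}\gamma\bigl(\pi u,\exp_{\pi u}(uw)\bigr),\qquad u\in\OM,\ w\in\R^d .
\]
Apply \eqref{induce} to the normal coordinates defined by $u$, whose Hessians vanish at $\pi u$. This gives $\kappa(u,w)=w+o(|w|^2)$. Since $\OM$ is compact, there is $\delta_0>0$, smaller than the injectivity radius of $M$, such that $\|\partial_w\kappa(u,w)-\mathrm{id}\|\le\frac12$ for all $u$ and $|w|\le\delta_0$.

Put $\delta=\delta_0/2$. For $z\in B_\delta$, the map $w\mapsto z+w-\kappa(u,w)$ is a contraction of $\overline{B_{\delta_0}}$ into $B_{\delta_0}$. So the equation $\kappa(u,w)=z$ has exactly one solution $w=h(u,z)$ in $B_{\delta_0}$. By the implicit function theorem, $h$ is smooth, and
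\begin{equation}\label{jet}
h(u,z)=z+o(|z|^2).
\end{equation}
Extend $h$ by zero. Then $\Psi(u,z)=\Phi_L(u,h(u,z))$ is a coefficient. Hence $\varphi$ is a constraint coefficient, and \eqref{modified} is the equation $\Eq(\Psi,Z)$. By Proposition~\ref{sde}, it has a unique solution on $[0,\infty)$ for each initial value.

\begin{proof}[Proof of Theorem \ref{main2} (1)]
For $f\in C^\infty(M)$, (G1) gives
\[
f(\pi\Psi(u,z))=f\bigl(\exp_{\pi u}(u\,h(u,z))\bigr).
\]
By \eqref{jet}, the first and second derivatives of this function at $z=0$ are $\la df,u\ep_k\ra$ and $\nabla df(u\ep_k,u\ep_l)$. Thus $\Eq(\Psi,Z)$, tested on $f\circ\pi$, is condition (b) of Lemma~\ref{test} for $X$ and $E_k=U\ep_k$. So $(U_-\Delta Z,X)$ is a $\Delta$-semimartingale with $dX=U_-\ep_k\,dZ^k$. This is \eqref{intconn}, because
\[
\gamma(X_-,X)=U_-\,\kappa\bigl(U_-,h(U_-,\Delta Z)\bigr)=U_-\Delta Z .\qedhere
\]
\end{proof}

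\begin{proof}[Proof of Theorem \ref{main2} (2)]
Let $\Delta X=\exp_{X_-}^{-1}X$ be the preimage of length less than $\delta_0$. The terms of $J^f$ are $O(\operatorname{dist}(X_{s-},X_s)^2)$, so $(\Delta X,X)$ is a geodesic $\Delta$-semimartingale. Let $(\Delta U,U)$ be its lift starting at $U_0$, with anti-development $W$, and put
\[
Z^k=\int U_-\ep^k\,\gamma dX .
\]
By \eqref{anti} and \eqref{change}, $Z-W=\sum_{0<s\le\cdot}(\Delta Z_s-\Delta W_s)$, and the sum converges absolutely. In particular, $Z$ and $W$ have the same continuous brackets. Also
\[
\Delta W=U_-^{-1}\Delta X\in B_{\delta_0},\qquad \Delta Z=U_-^{-1}\gamma(X_-,X)=\kappa(U_-,\Delta W)\in B_\delta ,
\]
so $\Delta W=h(U_-,\Delta Z)$. Thus $\Delta U=\Delta W^kL_k(U_-)$ has the stated form.

For $f\in C^\infty(\OM)$, put $F_s=f(\Phi_L(U_{s-},\cdot))$ and $G_s=f(\Psi(U_{s-},\cdot))$. These functions agree to second order at $0$ by \eqref{jet}, and $G_s(\Delta Z_s)=F_s(\Delta W_s)$. Therefore
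\[
I^Z(G)-I^W(F)=\int\partial_kF(0)\,d(Z^k-W^k)-\sum_{0<s\le\cdot}\partial_kF_s(0)(\Delta Z^k_s-\Delta W^k_s)=0 .
\]
Since $U$ solves $\Eq(\Phi_L,W)$, it is the solution of $\Eq(\Psi,Z)$ starting at $U_0$. Part (1) now gives \eqref{intconn}.
\end{proof}

\begin{rem}
Both proofs work for any $\delta_0$ not exceeding the injectivity radius and any $\delta$, provided that $\kappa(u,w)=z$ has a unique solution $w=h(u,z)\in B_{\delta_0}$ for $z\in B_\delta$ and that $h$ is smooth. On the unit sphere, let $\gamma(x,y)$ be the projection of $y-x$ onto the tangent space at $x$. Then $\kappa(u,w)=w\sin|w|/|w|$, and we recover the values $\delta_0=\pi/2$, $\delta=1$ and $h(u,z)=z\arcsin|z|/|z|$ of \cite{Ok}.
\end{rem}

\section{Appendix: The metric on $\OM$ and the equation $\Eq(\Phi,Y)$}\label{app}

\subsection{The metric on $\OM$}

We view a frame as an isometry $u\colon\R^d\to T_{\pi u}M$. Then $\s_u=u^{-1}\pi_*$, the horizontal vectors form the kernel of $\theta$, and $L_k(u)$ is the horizontal vector over $u\ep_k$. The $\theta^\alpha$ are the components of $\theta$ in a basis $(\xi_\alpha)$ of $\mathfrak o(d)$ that is orthonormal for the standard $\mathrm{Ad}$-invariant inner product. Let $\xi_\alpha^\sharp$ be the vertical vector field generated by $\xi_\alpha$. The frame $(L_k,\xi_\alpha^\sharp)$ is dual to $(\s^k,\theta^\alpha)$.

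The following facts are known \cite{PE,Ok}. We derive them from the standard arguments for Riemannian submersions and Killing fields.

\begin{lem}\label{geometry}
Statements {\rm(G1)}, {\rm(G2)} and {\rm(G3)} hold.
\end{lem}

\begin{proof}
Let $c(t)=\exp_{\pi u}(tuw)$, and let $u(t)$ be the parallel transport of $u$ along $c$. As $\dot c$ is parallel, $\dot c(t)=u(t)w$. Hence $\dot u(t)=w^kL_k(u(t))$.

The map $\pi$ does not increase lengths, and it preserves the lengths of horizontal curves. Since $c$ is locally minimizing with constant speed, so is $u(\cdot)$. Thus $u(\cdot)$ is a geodesic, which proves (G1). Along this geodesic,
\[
\tilde\nabla\s(\dot u,\dot u)=\frac{d}{dt}\la\s,\dot u\ra=\frac{d}{dt}w=0,
\]
which proves (G2).

For $a\in O(d)$, the right translation $R_a$ satisfies $R_a^*\s=a^{-1}\s$ and $R_a^*\theta=\mathrm{Ad}(a^{-1})\theta$. It is therefore an isometry, and $\xi_\alpha^\sharp$ is a Killing field. Since $\theta^\alpha=\tilde g(\xi^\sharp_\alpha,\cdot)$, Killing's equation is (G3).
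\end{proof}

\subsection{Proof of Proposition \ref{sde}}\label{appsde}

We solve the equation in $\R^n$ by the method of M\'etivier and Pellaumail. We then use the squared distance to $N$ to show that the solution stays on $N$, as is done for continuous processes in \cite[Section 1.2]{Hsu}.

The M\'etivier--Pellaumail inequality \cite{MP,Me} states that for every semimartingale $Y$ in $\R^m$ there is a nonnegative increasing adapted \cl process $\Lambda$ such that
\begin{equation}\label{MP}
\mathbb E\sup_{t<T}\Bigl|\int_0^tH\,dY^i\Bigr|^2\le\mathbb E\Bigl[\Lambda_{T-}\int_{(0,T)}H^2\,d\Lambda\Bigr]
\end{equation}
for all $i$, all bounded predictable $H$ and all stopping times $T$. An empty supremum is $0$. The inequality remains true if a nonnegative increasing process is added to $\Lambda$.

\medskip
\noindent\emph{Step 1: the equation in $\R^n$.}
Identify $N$ with $\iota(N)$, and let $p\colon D\to N$ be the smooth nearest-point projection on a tubular neighbourhood $D$. Given a compact set $K\subset N$, choose $\chi\in C_c^\infty(D)$ equal to $1$ near $K$. Put
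\[
G(x,y)=\chi(x)\bigl(\Phi(p(x),y)-p(x)\bigr),
\]
extended by zero for $x\notin D$. For an initial value $x_0$, we claim that
\[
\Gamma X=x_0+I^Y\bigl(G(X_-,\cdot)\bigr)
\]
has exactly one fixed point among \cl processes in $\R^n$.

The first and second $y$-derivatives of $G$ at $y=0$ are bounded and Lipschitz in $x$. Let $\lambda(y)$ be the $C^1$ norm of $x\mapsto G(x,y)-y^i\partial_{y^i}G(x,0)$. It is finite for every $y$ and is $O(|y|^2)$ near $0$. We may therefore add the finite increasing process
\[
t+\sum_i[Y^i,Y^i]^c_t+\sum_{0<s\le t}\lambda(\Delta Y_s)
\]
to $\Lambda_t$. Apply \eqref{MP} to the first term of \eqref{I}, and the Cauchy--Schwarz inequality to the other two. For a constant $C$, this gives
\[
\mathbb E\sup_{t<T}|\Gamma X-\Gamma X'|_t^2\le C\,\mathbb E\Bigl[\Lambda_{T-}\int_{(0,T)}\bigl(1\wedge|X_{s-}-X'_{s-}|^2\bigr)\,d\Lambda_s\Bigr].
\]

Put $T_r=\inf\{t:\Lambda_t\ge r\}$ and $\|X\|_r^2=\mathbb E\sup_{t<T_r}|X_t|^2$. Then $T_r\uparrow\infty$, and $\Lambda<r$ on $[0,T_r)$. The change of variable $s=T_q$ yields
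\[
\|\Gamma X-\Gamma X'\|_r^2\le Cr\int_0^r\bigl(1\wedge\|X-X'\|_q^2\bigr)\,dq .
\]
By induction, $\|\Gamma^kX-\Gamma^kX'\|_r^2\le(Cr^2)^k/k!$ for all $k\ge1$ and all $X,X'$. So there is at most one fixed point. Taking $X'=\Gamma X$ shows that the iterates $\Gamma^kX$ converge in each $\|\cdot\|_r$, and almost surely locally uniformly. Their limit is a fixed point, and hence a semimartingale.

\medskip
\noindent\emph{Step 2: uniqueness.}
Take two solutions of $\Eq(\Phi,Y)$ with the same initial value, and let $T$ be the first time that either leaves $K$. Their left limits lie in $K$ on $(0,T]$. Stopped at $T$, both are therefore fixed points of $\Gamma$ for the driver $Y^T$, so they agree on $[0,T]$. Now let $K$ exhaust $N$.

\medskip
\noindent\emph{Step 3: existence.}
Choose $K$ such that $\Phi(x,\cdot)\equiv x$ off $K$, and let $X$ be the fixed point starting at $x_0\in N$. Its jumps are $G(X_-,\Delta Y)$, and
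\[
d[X^a,X^c]^c=\bigl(\partial_{y^i}G^a\,\partial_{y^j}G^c\bigr)(X_-,0)\,d[Y^i,Y^j]^c .
\]
It\^o's formula and the chain rule therefore give
\begin{equation}\label{chain}
f(X)-f(X_0)=I^Y\bigl(f(X_-+G(X_-,\cdot))\bigr),\qquad f\in C^\infty(\R^n).
\end{equation}
For $x\in N$ we have $x+G(x,y)=\Phi(x,y)$, and smooth functions on $N$ extend to $\R^n$. So it suffices to show that $X$ stays on $N$.

Choose an open neighbourhood $D'$ of $N$ and $\psi\in C^\infty(\R^n)$ with $0\le\psi\le\operatorname{dist}(\cdot,N)^2$, such that $\overline{D'}\subset D$ and
\[
\psi(x)=|x-p(x)|^2,\qquad G(x,y)=\Phi(p(x),y)-p(x)\qquad\text{for }x\in\overline{D'} .
\]
For $x\in\overline{D'}$ and every $y$,
\[
\psi(x+G(x,y))\le|x+G(x,y)-\Phi(p(x),y)|^2=\psi(x).
\]
Thus $y\mapsto\psi(x+G(x,y))$ has a maximum at $0$. Take $f=\psi$ in \eqref{chain}. Up to the exit time $S'$ of $X$ from $D'$, the first term of \eqref{I} vanishes and the other two are nonpositive. Hence $X\in N$ on $[0,S')$.

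By right continuity, $S'>0$. On $\{S'<\infty\}$ we would have $X_{S'-}\in N$, and so
\[
X_{S'}=\Phi(X_{S'-},\Delta Y_{S'})\in N .
\]
This contradicts $X_{S'}\notin D'$. Therefore $S'=\infty$ almost surely. \qed

\end{document}
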